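\documentclass{llncs}
\usepackage{amsmath,amssymb,fullpage}
\newcommand{\OPT}{\mathit{OPT}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\up}{\operatorname{up}}
\newcommand{\val}{\operatorname{val}}

\begin{document}
\title{An Approximation Scheme for Minimizing Active Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We study the active time problem, a basic model of energy-aware scheduling.
Each job has a release time, a deadline and a length, and may be preempted at
integer times. A machine can work on up to $g$ jobs in a time slot, and it
should finish all jobs while being on in as few slots as possible. Chang,
Khuller and Mukherjee gave a $2$-approximation. Better ratios have been known
only in special cases, such as $9/5$ for nested windows. We give a
deterministic polynomial-time approximation scheme for the general problem,
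with $g$ part of the input. We also show that the problem is W[1]-hard when
parameterized by the number of active slots. Hence it has no efficient
approximation scheme unless FPT${}={}$W[1].
\end{abstract}

\section{Introduction}

A server or a storage device that is switched on draws much of its power
whether it serves one request or many. A scheduler can therefore save energy
by gathering work into a few busy periods and leaving the device off in
between. Deadlines and limited capacity restrict how far this can go. The
active time model of Chang, Gabow and Khuller~\cite{CGK} isolates this
trade-off: a machine processes up to $g$ jobs at once and pays one unit for
each time slot in which it is on.

The problem is easy for jobs of unit length~\cite{CGK}. For arbitrary
lengths, Chang, Khuller and Mukherjee~\cite{CKM} proved that every minimal
feasible solution is a $3$-approximation, and obtained a $2$-approximation by
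rounding the natural linear program, whose integrality gap is~$2$. The problem
was later shown to be NP-hard~\cite{SP}. Two further algorithms matched the
factor~$2$~\cite{KK,CW}, which to our knowledge is the best previous bound for
general instances. We show that every ratio greater than~$1$ is achievable in
polynomial time.

\subsection{Problem Definition}

The input is a capacity $g$ and a set $\mathcal{J}$ of $n$ jobs. Job $j$ has
an integer release time $r_j\ge0$, deadline $d_j$ and length $p_j\ge1$. Its
\emph{window} is the set of slots $W_j=\{r_j+1,\dots,d_j\}$. A schedule
assigns each job $j$ to $p_j$ distinct slots of $W_j$, with at most $g$ jobs
in any slot. A set of slots is \emph{feasible} if some schedule uses only
these slots. We seek a feasible set of minimum size, and we write $\OPT$ for
this size. We assume that a feasible set exists and that $g\le n$, and we put
$T=\max_j d_j$.

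\subsection{Our Results}

Our main result, Theorem~\ref{thm:ptas}, is a deterministic polynomial-time
$(1+\varepsilon)$-approximation for every fixed $\varepsilon>0$. It makes no
assumption on $g$, the lengths or the windows, and the numbers may be given in
binary.

The proof has two parts. In Section~\ref{sec:virtual} we let a solution buy
extra copies of a slot, which we call virtual slots. A virtual slot can be far
more useful than a real one. We show, however, that once a suitable set of
slots is excluded, virtual slots can be exchanged for real ones at a constant
price each, with a small relative loss. In Section~\ref{sec:ptas} we use
virtual slots to pay for the rounding errors of a dynamic program whose states
have $O(\log n)$ bits.

The exponent of the running time is $2^{\mathrm{poly}(1/\varepsilon)}$, so the
scheme is not practical. Some dependence of the exponent on $\varepsilon$ is
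necessary. Theorem~\ref{thm:hard} shows that the problem is W[1]-hard with
parameter $\OPT$, which rules out running time
$f(\varepsilon)\cdot|\mathrm{input}|^{O(1)}$ unless FPT${}={}$W[1].

\subsection{Related Work}

Kumar and Khuller~\cite{KK} obtain the factor~$2$ with a greedy algorithm.
C\u{a}linescu and Wang~\cite{CW} obtain it from a stronger linear program, whose
integrality gap is at least $5/3$. Cao et al.~\cite{Cao} give a
$9/5$-approximation when the windows are laminar, and prove that this case is
NP-hard. Albers and van der Heijden~\cite{AH} maximize weighted throughput
under a budget on the active time, and give parameterized exact algorithms for
proper and laminar windows. Chau and Li~\cite{CL} survey the area. The
paper~\cite{CKM} also treats the non-preemptive busy time problem, which we do
not consider; see~\cite{Chen} for recent progress on it.

Several of our tools have known sources. The flow formulation appears
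in~\cite{CKM} and its cut condition in~\cite{Cao}. Lemma~\ref{lem:thin} is the
depth-$g$ form of the covering argument behind the $3$-approximation
in~\cite{CKM}. Section~\ref{sec:repair} adapts the covering argument for the
Hardy--Littlewood maximal function and Widman's hole-filling
technique~\cite{Widman}. Guessing a coarse description of the jobs that cross
a cut is familiar from unsplittable flow~\cite{BCES}, portals come from
Arora~\cite{Arora}, and periodic merging of summaries goes back to Munro and
Paterson~\cite{MP}. As in the hardness proof of~\cite{Cao}, our reduction uses
long jobs to test prefix sums of spare capacities.

\section{Active time scheduling with virtual slots}\label{sec:virtual}

\subsection{Notation and Preliminaries}

We regard every integer as a slot; those outside $[1,T]$ lie in no window. An
\emph{interval} is a set of consecutive slots. We also schedule on multisets of
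slots. Each copy then acts as a separate slot: it has capacity $g$, and a job
may receive one unit in every copy that lies in its window. We write $S+S'$
for the sum of two multisets, and $|S\cap I|$ counts the members of $S$ in $I$
with multiplicity. In a \emph{fractional} schedule, a job receives an amount in
$[0,1]$ from each slot.

For $X\subseteq\mathcal{J}$, define
\[
 p(X)=\sum_{j\in X}p_j,\qquad
 \phi_X(t)=\min\bigl(g,\,|\{j\in X:t\in W_j\}|\bigr),\qquad
 \phi_X(S)=\sum_{t\in S}\phi_X(t).
\]
Consider the network in which the source has an arc of capacity $p_j$ to job
$j$, each job has unit arcs to its slots, and each slot has an arc of capacity
$g$ to the sink. The max-flow min-cut theorem gives the following.

\begin{lemma}\label{lem:cut}
A multiset $S$ admits a fractional schedule if and only if
$\phi_X(S)\ge p(X)$ for every $X\subseteq\mathcal{J}$. In that case it admits
an integral one. The fractional statement also holds for real lengths, and
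when each job is restricted to an arbitrary subset of $S$.
\end{lemma}

\begin{lemma}\label{lem:thin}
Every $X$ has a subset $Y$ such that $\phi_Y=\phi_X$ and each slot lies in at
most $2g$ windows of $Y$. Consequently, if $|S\cap W_j|\le c\,|S'\cap W_j|$
for all $j\in X$, then $\phi_X(S)\le 2c\,\phi_X(S')$.
\end{lemma}
\begin{proof}
Take $Y$ minimal with $\phi_Y=\phi_X$. Suppose that more than $2g$ of its
windows contain a slot $t$. One of these is neither among the $g$ that start
first nor among the $g$ that end last. Each of its slots lies in $g$ other
windows, so it can be removed, a contradiction. Thus the number of windows of
$Y$ containing $t$ is between $\phi_X(t)$ and $2\phi_X(t)$, and
\[
 \phi_X(S)\le\sum_{j\in Y}|S\cap W_j|\le c\sum_{j\in Y}|S'\cap W_j|
 \le2c\,\phi_X(S').
\]
\qed
\end{proof}

With $g=1$, this shows that a finite family of intervals has a subfamily with
the same union that covers no slot more than twice. We call such a subfamily a
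\emph{thin cover}.

The next lemma lets us shrink the windows and lengthen the jobs. Its
hypothesis is checked for one job at a time, although all jobs share the added
slots.

\begin{lemma}\label{lem:trim}
Let $S$ be feasible, let $V$ be a multiset, and let $\alpha\ge0$. For each job
$j$ in a set $\mathcal{J}^\circ$, let $Q_j$ consist of some of the members of
$S+V$ in $W_j$, and suppose that
\[
 |V\cap Q_j|\ \ge\ 2\bigl(|(S\cap W_j)\setminus Q_j|+\alpha|S\cap W_j|\bigr).
\]
Then $S+V$ has a fractional schedule in which each $j\in\mathcal{J}^\circ$
receives $(1+\alpha)p_j$ units, all in $Q_j$, and each other job receives
$p_j$ units.
\end{lemma}
\begin{proof}
Let $\phi'$ be defined like $\phi$, with each $j\in\mathcal{J}^\circ$
restricted to $Q_j$. Fix $X$, put $X^\circ=X\cap\mathcal{J}^\circ$, and let
$Y\subseteq X^\circ$ be given by Lemma~\ref{lem:thin}. Replacing $X^\circ$ by
$Y$ does not change $\phi_X$ and does not increase $\phi'_X$. Hence
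\[
 \phi'_X(S)\ge\phi_X(S)-\sum_{j\in Y}|(S\cap W_j)\setminus Q_j|,
 \qquad
 \phi'_X(V)\ge\frac12\sum_{j\in Y}|V\cap Q_j|.
\]
Since $S$ is feasible, $\phi_X(S)\ge p(X)$ and
$p(X^\circ)\le\phi_Y(S)\le\sum_{j\in Y}|S\cap W_j|$. Adding gives
$\phi'_X(S+V)\ge p(X)+\alpha p(X^\circ)$, and Lemma~\ref{lem:cut} applies.
\qed
\end{proof}

\subsection{Preprocessing: Finding Slots That May Be Forced Open}
\label{sec:pre}

Fix $\delta\le1/8$ such that $1/\delta$ is an integer. We first reduce the
time horizon. The release times and deadlines divide it into at most $2n$
intervals $E_i$ of interchangeable slots. Minimize $\sum_i a_i$ subject to
\[
 0\le x_{i,j}\le a_i\le|E_i|,\qquad \sum_jx_{i,j}\le ga_i,\qquad
 \sum_ix_{i,j}\ge p_j,
\]
where $x_{i,j}=0$ unless $E_i\subseteq W_j$. The value is at most $\OPT$, and
opening $\lceil a_i\rceil$ slots in each $E_i$ is feasible. (An integral flow
and the wrap-around rule~\cite{McN} give the schedule in compact form.) If the
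value is at least $2n/\delta$, this is a $(1+\delta)$-approximation. Otherwise
$\OPT\le4n/\delta$, and we keep only that many slots of each $E_i$. So we may
assume that $\OPT\le 4n/\delta$ and $T\le8n^2/\delta$.

Call $y\in[0,1]^T$ \emph{LP-feasible} if there are $x_{t,j}\ge0$, for
$t\in W_j$, with $x_{t,j}\le y_t$, $\sum_jx_{t,j}\le gy_t$ and
$\sum_tx_{t,j}\ge p_j$. Summing these constraints over $j\in X$ gives
\begin{equation}\label{eq:lp}
 p(X)\le\sum_t y_t\,\phi_X(t).
\end{equation}
By linear programming, find an LP-feasible $y$ minimizing $\sum_t\pi(y_t)$,
where $\pi(a)=\max(0,a-1+2\delta)$. Put $y_t=0$ outside $[1,T]$, and let
\[
 F_0=\{t:y_t>1-\delta\},\qquad
 F=\bigcup\{I:\ I\text{ is an interval with }|I\setminus F_0|<\delta|I|\}.
\]
Then $F_0\subseteq F$, and by definition
\begin{equation}\label{eq:regular}
 |I\setminus F_0|\ge\delta|I|\quad\text{for every interval }I\not\subseteq F.
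\end{equation}

\begin{lemma}\label{lem:forced}
Every optimal solution $O$ satisfies $|F\setminus O|\le8\delta\OPT$.
\end{lemma}
\begin{proof}
The vector $y'=(1-2\delta)y+2\delta\mathbf{1}_O$ is LP-feasible. For
$t\notin O$ we have $\pi(y'_t)=0$. For $t\in O$ we have
$y'_t-1+2\delta=(1-2\delta)(y_t-1+2\delta)+4\delta^2$, so
$\pi(y'_t)\le\pi(y_t)+4\delta^2$. The choice of $y$ now gives
$\sum_{t\notin O}\pi(y_t)\le4\delta^2\OPT$. Since $\pi(y_t)>\delta$ on $F_0$,
we get $|F_0\setminus O|\le4\delta\OPT$. A thin cover of $F$ gives
$|F\setminus F_0|\le2\delta|F|$. Therefore
$|F|\le(1+4\delta)\OPT/(1-2\delta)\le2\OPT$ and
$|F\setminus F_0|\le4\delta\OPT$.
\qed
\end{proof}

\subsection{Removing Virtual Slots}\label{sec:repair}

From now on, a solution may use a set $A$ of real slots together with a
multiset $V$ of \emph{virtual slots}. These are copies of slots outside $F$.
We will remove $V$ by opening successively larger neighborhoods of it.

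Fix $V$, and let $U$ be a set containing all but finitely many slots. Call an
interval $I$ \emph{crowded} if
\[
 |I\cap U|<\tfrac{\delta}{4}|I|+|I\cap V|.
\]
The union of the crowded intervals is finite. Its \emph{components} are its
maximal intervals. Let $Z(U)$ be the union of those components that meet $V$,
and let $Y(U)$ consist of $Z(U)$ and the slots adjacent to it. A single slot
that is in $V$, or is not in $U$, is crowded. In particular, $V$ lies in
$Z(U)$. Also $|Y(U)\setminus Z(U)|\le2|V|$.

\begin{lemma}\label{lem:hull}
Let $Z=Z(U)$ and $Y=Y(U)$.
\begin{enumerate}
\item Each component $P$ of $Z$ satisfies
 $|P\cap U|\le\frac\delta2|P|+2|P\cap V|$.
\item Each interval $W\not\subseteq Z$ satisfies
 $|W\cap Z|+|W\cap V|\le\frac8\delta|W\cap Y\cap U|$.
\end{enumerate}
\end{lemma}
\begin{proof}
For the first part, sum over a thin cover of $P$ by crowded intervals. For the
second, each maximal interval $P$ of $W\cap Z$ has a neighbor
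$a\in W\setminus Z$. This slot belongs to $Y$ and lies in no crowded interval.
Hence $\frac\delta4|P|+|P\cap V|\le|(P\cup\{a\})\cap U|$. Sum over $P$,
noting that each $a$ is used at most twice.
\qed
\end{proof}

\begin{theorem}\label{thm:repair}
There is an integer $C=2^{\mathrm{poly}(1/\delta)}$ with the following
property. Given a set $A$ and virtual slots $V$ such that $A+V$ is feasible,
one can find in polynomial time a feasible set of size at most
$(1+\delta)(|A|+C|V|)$.
\end{theorem}
\begin{proof}
Let $m$ be the least positive integer with
$\frac{\delta^2}{16}(1+\frac{\delta^2}{16})^{m-1}\ge\frac{16}\delta$. Start
with $Y_0=\emptyset$, and for $i=1,\dots,m+1$ put $Z_i=Z(U_i)$ and
$Y_i=Y(U_i)$, where
\[
 U_i=\mathbb{Z}\setminus(F_0\cup Y_{i-1})\quad(i\le m),\qquad
 U_{m+1}=\mathbb{Z}\setminus(A\cup Y_m).
\]
Every component of $Y_{i-1}$ meets $V$ and avoids $U_i$, so
$Y_{i-1}\subseteq Z_i$. We output $A'=A\cup Y_{m+1}$. Let
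$E=Y_{m+1}\cap U_{m+1}$.

\emph{Size.} For $i\le m$, a component $P$ of $Z_i$ meets $V$, so it is not
contained in $F$. By~\eqref{eq:regular} and Lemma~\ref{lem:hull},
\[
 \delta|P|\le|P\setminus F_0|
 \le\tfrac\delta2|P|+2|P\cap V|+|P\cap Y_{i-1}|.
\]
Thus $|Y_i|\le\frac2\delta(|Y_{i-1}|+2|V|)+2|V|$, and so
$|Y_m|\le(1/\delta)^{O(m)}|V|$. Lemma~\ref{lem:hull} also gives
$|E|\le\frac\delta2|A'|+4|V|$. The size bound follows from
$|A'|\le|A|+|Y_m|+|E|$.

\emph{Feasibility.} Let $X$ minimize $\Phi(X)=\phi_X(A')-p(X)$. By
Lemma~\ref{lem:cut}, it suffices to show that $\Phi(X)\ge0$. Let $X_i$ be the
set of jobs in $X$ whose windows are not contained in $Z_i$. Write
$\phi=\phi_X$ and $\psi_i=\phi_{X_i}$; these agree outside $Z_i$.
Applying~\eqref{eq:lp} to $X\setminus X_i$ gives
$p(X\setminus X_i)\le\phi(Z_i)-\delta\phi(Z_i\setminus F_0)$. Since
$Z_i\subseteq A'$, it follows that
\begin{equation}\label{eq:remove}
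 0\ \ge\ \Phi(X)-\Phi(X_i)\ \ge\ \delta\,\phi(Z_i\setminus F_0)-\psi_i(Z_i).
\end{equation}
Lemmas~\ref{lem:hull} and~\ref{lem:thin}, applied to the windows of $X_i$, give
\begin{equation}\label{eq:ring}
 \psi_i(Z_i)+\psi_i(V)\le\tfrac{16}\delta\,\phi(Y_i\cap U_i).
\end{equation}
Put $s_i=\phi(Y_i\setminus F_0)$. For $i\le m$ we have
$\phi(Y_i\cap U_i)=s_i-s_{i-1}$. Hence \eqref{eq:remove} and~\eqref{eq:ring}
yield
\[
 \delta s_{i-1}\le\tfrac{16}\delta(s_i-s_{i-1})\quad(2\le i\le m),
 \qquad \delta s_m\le\tfrac{16}\delta\phi(E).
\]
So the $s_i$ grow geometrically, and the choice of $m$ gives
$\phi(E)\ge\frac{16}\delta s_1$.

The set $E$ is disjoint from $A$ and from $Z_1$, and $A+V$ is feasible.
Therefore $\Phi(X_1)\ge\phi(E)-\psi_1(V)$. Using \eqref{eq:remove}
and~\eqref{eq:ring} with $i=1$, we conclude that
\[
 \Phi(X)\ge\phi(E)-\psi_1(V)-\psi_1(Z_1)\ge\phi(E)-\tfrac{16}\delta s_1\ge0.
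\]
\qed
\end{proof}

\section{A $(1+\varepsilon)$-approximation algorithm}\label{sec:ptas}

By Theorem~\ref{thm:repair}, it is enough to find a feasible $A+V$ whose
\emph{cost} $|A|+C|V|$ is close to $\OPT$. Define the constants
\[
 \gamma=\frac\delta C,\quad K=\frac{16}\gamma,\quad
 \sigma=\frac{\gamma^2}{200},\quad k=\frac1{\gamma\sigma},\quad
 q_0=\frac{240}{\sigma^2}+\frac{96Kk}\sigma,\quad q=\frac{8q_0}\sigma .
\]
Let $\tau$ be the largest power of two with $\tau^{10}\le\log_2n$. We assume
that $\OPT\ge k$, and that $n$, and hence $\tau$, is sufficiently large in
terms of $\delta$. In the remaining cases exhaustive search takes polynomial
time. All constants hidden by $O(\cdot)$ are absolute.

Let $\cT$ be an interval of $O(T)$ slots that contains $[1,T]$ and $F$, and
whose two end slots are outside $F$. Compute an inclusion-minimal feasible set
$L$ by closing slots one at a time. Every such set satisfies
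$|L|\le3\OPT$~\cite[Theorem~1]{CKM}.

\subsection{Overview}

The algorithm picks a middle part $B$ of the current time interval, decides
which slots of $B$ to open, and recurses on the two sides. The jobs that meet
$B$ may need processing on both sides. We replace them by a short list of
reservations, which the subproblems must schedule along with their own jobs. A
linear program checks that the reservations suffice, so every solution found
is feasible.

The work lies in showing that some near-optimal solution has lists of
$O(\log n)$ bits. There are two obstacles. First, an arbitrary window endpoint
already takes $\log n$ bits. We move almost all endpoints to a coarse grid
defined by $L$. This fails where the grid is too sparse relative to the
optimal solution, but a well-chosen $B$ sees only a constant number of such
places. Second, reservations accumulate over the $O(\log n)$ levels of the
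recursion. Merging them at every level would lose too much, so we merge them
once every $\Theta(\sqrt{\log n})$ levels.

\subsection{The Dynamic Program}

\begin{definition}
A \emph{request} $f$ has a window $W_f$, a rate $\rho_f>0$ and a length
$p_f>0$. It must receive $\rho_fp_f$ units in its window, at most $\rho_f$ in
any one slot. A job is a request of rate~$1$. The other requests that we
create are called \emph{reservations}.
\end{definition}

For a power of two $\Lambda$, the \emph{$\Lambda$-grid} consists of the
numbers $a2^b$ with integers $\Lambda\le a<2\Lambda$ and $b\in\mathbb{Z}$.
These grids are nested. Let $\up_\Lambda(x)$ be the least grid number that is
at least $x$, so that $x\le\up_\Lambda(x)\le(1+1/\Lambda)x$.

For an interval $I$, let $b\ge0$ be the least integer with
$2^b\tau^{21}\ge|L\cap I|$. Let $G(I)$ be the set of slots of $L\cap I$ whose
rank in $L$ is divisible by $2^b$. Then $|G(I)|\le\tau^{21}+1$, and
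\begin{equation}\label{eq:grid}
 G(I')\cap I\subseteq G(I)\quad\text{whenever }I\subseteq I'.
\end{equation}

\begin{definition}\label{def:state}
A \emph{state} $(I,\cR)$ consists of an interval $I\subseteq\cT$ and a list
$\cR$ of at most $\tau^8$ reservations such that
\begin{enumerate}
\item all rates and lengths are numbers of the $\tau^{11}$-grid in $[1/n,n^5]$;
\item each window is a nonempty prefix or suffix of $I$;
\item apart from the ends of $I$, at most $q$ slots outside $G(I)$ occur as
 window endpoints.
\end{enumerate}
\end{definition}

A \emph{pattern} in an interval $B$ is a union of at most $q$ subintervals of
$B$, possibly together with $L\cap B$. A \emph{transition} from $(I,\cR)$
specifies
\begin{itemize}
\item a partition of $I$ into consecutive intervals $I^-,B,I^+$ with
 $B\ne\emptyset$;
\item a pattern $A_B$ in $B$;
\item a multiset $V_B$ of at most $n^2$ virtual slots, placed on at most two
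 slots of $I\setminus F$;
\item two states $(I^-,\cR^-)$ and $(I^+,\cR^+)$.
\end{itemize}
Let $\cD$ consist of $\cR$ and the jobs whose windows lie in $I$ and meet $B$.
For $f\in\cD$, introduce a variable $x_{f,s}\ge0$ for each $s\in A_B+V_B$ in
$W_f$. Introduce also a \emph{share} $w_{f,f'}\ge0$ for each
$f'\in\cR^-\cup\cR^+$ with $W_{f'}\subseteq W_f$. The transition is
\emph{valid} if the following system has a solution:
\begin{equation}\label{eq:valid}
\begin{gathered}
 x_{f,s}\le\rho_f,\qquad \sum_fx_{f,s}\le g,\qquad
 \sum_{f'\in\cR^-}w_{f,f'}\le\rho_f,\qquad
 \sum_{f'\in\cR^+}w_{f,f'}\le\rho_f,\\
 \sum_fw_{f,f'}\le\rho_{f'},\qquad
 \sum_sx_{f,s}+\sum_{f'}w_{f,f'}\,p_{f'}\ge\rho_fp_f .
\end{gathered}
\end{equation}
Set $\val(\emptyset,\emptyset)=0$. For $I\neq\emptyset$, let $\val(I,\cR)$ be
the minimum, over valid transitions, of
\[
 |A_B|+C|V_B|+\val(I^-,\cR^-)+\val(I^+,\cR^+).
\]

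\begin{lemma}\label{lem:sound}
All values can be computed in time $n^{O(q)}$. If $\val(\cT,\emptyset)$ is
finite, the computation yields a feasible $A+V$ of that cost.
\end{lemma}
\begin{proof}
The interval of a state and its exceptional endpoints can be chosen in
$n^{O(q)}$ ways. Each reservation then has $\tau^{O(1)}$ possibilities, so
there are $\tau^{O(\tau^8)}=n^{o(1)}$ lists. There are also $n^{O(q)}$
transitions, and each is checked by linear programming.

We show by induction on $|I|$ that a finite $\val(I,\cR)$ is the cost of a
solution, with real slots in $I$, that fractionally schedules $\cR$ and all
jobs with windows in $I$. Take the solutions for $I^-$ and $I^+$, and add $A_B$
and $V_B$. Give $f\in\cD$ the amounts $x_{f,s}$. In every slot, also give it a
$w_{f,f'}/\rho_{f'}$ fraction of what $f'$ receives there. By~\eqref{eq:valid},
all rates and capacities are respected and $f$ is completed. The real slots
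come from disjoint intervals, so none is opened twice. At the root,
Lemma~\ref{lem:cut} gives an integral schedule.
\qed
\end{proof}

It remains to bound $\val(\cT,\emptyset)$. The constructions in the rest of
this section depend on an optimal solution $O$ and belong only to the analysis.

\subsection{Preprocessing the Optimal Solution}

Let $O'=O\cup F$, so that $|O'|\le(1+8\delta)\OPT$. Mark every $k$th slot of
$L$. For each marked slot $t$, call the last slot $z\le t$ outside $F$ and the
first slot $z\ge t$ outside $F$ \emph{boundaries}. The two ends of $\cT$ are
also boundaries. There are at most $2|L|/k+2\le8\OPT/k$ boundaries. The open
interval between consecutive boundaries either contains a marked slot and lies
in $F$, or contains fewer than $k$ slots of $L$.

\begin{definition}
The open interval $U=(z,z')$ between two boundaries, not necessarily
consecutive, is \emph{heavy} if $|O'\cap U|>K(|L\cap U|+k)$. A
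\emph{separator} is a boundary that lies in no heavy interval. An \emph{atom}
is a nonempty open interval between consecutive separators. A \emph{unit} is a
separator or an atom.
\end{definition}

The units partition $\cT$, and there are at most $16\OPT/k$ of them. Call an
atom \emph{heavy} if it is a union of heavy intervals. An atom that contains a
boundary is heavy: each of its boundaries lies in a heavy interval, which is
contained in the atom and includes the gaps on both sides of that boundary.
Hence an atom that is not heavy either lies in $F$ or contains at most $2Kk$
slots of $O'$. In both cases $O'$ meets it in a pattern. For a heavy atom $H$,
a thin cover shows that
\begin{equation}\label{eq:heavy}
 |L\cap H|\le\tfrac2K|O'\cap H|,\qquad |O'\cap H|>K.
\end{equation}

\begin{lemma}\label{lem:pattern}
There is a feasible $A+V_0$ in which $A$ meets every unit in a pattern. The set
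$A$ agrees with $O'$ outside the heavy atoms, and
$|A\cap H|\le|O'\cap H|+|L\cap H|$ for each heavy atom $H$. The multiset $V_0$
consists of at most $\gamma|O'\cap H|$ virtual slots for each heavy atom $H$,
placed on the two separators adjacent to $H$.
\end{lemma}
\begin{proof}
For each heavy atom $H$, put $\kappa=\lceil|O'\cap H|/K\rceil$. Cut $H$ into
at most $K$ intervals, called segments, with at most $\kappa$ slots of $O'$
each. Place $2(|L\cap H|+\kappa)$ virtual slots on each adjacent separator.
By~\eqref{eq:heavy}, this uses at most $\frac{16}K|O'\cap H|$ virtual slots.

A window that meets $H$ but is not contained in it includes one of these
separators, and covers at most one segment partially. Forbid its job from using
that segment and $L\cap H$. By Lemma~\ref{lem:trim} with $S=O'$ and $\alpha=0$,
some fractional schedule on $O'+V_0$ obeys all these restrictions, for all
heavy atoms at once.

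Now open $L\cap H$, which no job from outside $H$ uses. Reschedule the jobs
whose windows lie in $H$ as in a schedule for $L$. Any job that still uses a
slot of $H\setminus L$ has the whole segment of that slot in its window. So, in
each segment, we may move the slots of $O'\setminus L$ to the first slots of
the segment that are not in $L$. The open slots in $H$ then form a pattern.
\qed
\end{proof}

Call the slots of $A\cup L$ and the members of $V_0$ \emph{old positions}. For
each unit with $m$ old positions, add $\lceil\gamma m\rceil$ virtual slots on
the unit itself if it is a separator, and on each of its two adjacent
separators if it is an atom. These form a multiset $V_1$. The old positions and
the members of $V_1$ are the \emph{positions}. Number them $1,\dots,N$ in order
of time, breaking ties arbitrarily, and measure distances between positions by
these numbers. Let $\|I\|$ be the number of positions in an interval $I$.
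Positions in $L\setminus A$ are only counted and never receive work. Our bounds
so far give
\begin{equation}\label{eq:base}
 |A|\le(1+O(\delta))\OPT,\qquad |V_0|+|V_1|=O(\gamma)\OPT,\qquad N=O(\OPT).
\end{equation}

\begin{lemma}\label{lem:light}
Let $U$ be the open interval between two separators, and suppose that $U$
contains a separator. Then $\|U\|\le12K(|L\cap U|+k)$.
\end{lemma}
\begin{proof}
Every virtual slot in $U$ was created for a unit in $U$. So $U$ has at most
$2(|O'\cap U|+|L\cap U|)$ old positions, and at most twice as many members of
$V_1$ as old positions. As $U$ contains a separator, it is not heavy, and the
bound follows.
\qed
\end{proof}

A job is \emph{outer} if its window contains a separator. The \emph{core} of an
outer job $j$ consists of the positions in $W_j$ other than the first and the
last $\lfloor\gamma\|W_j\|/16\rfloor$ of them. Put $\alpha=\gamma/16$.

\begin{lemma}\label{lem:core}
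There is a fractional schedule $\bar x$ on $A+V_0+V_1$ in which each outer job
$j$ receives $(1+\alpha)p_j$ units, all in its core, and each other job
receives $p_j$ units. Moreover, if the window of an outer job $j$ meets a unit
$B$, then $\|W_j\|\ge\gamma\|B\|$.
\end{lemma}
\begin{proof}
For every unit that $W_j$ meets, $W_j$ contains one of the batches of
$\lceil\gamma m\rceil$ virtual slots created for that unit. This proves the
last assertion when $B$ is an atom; when $B$ is a separator, $B\subseteq W_j$.
It also shows that $|V_1\cap W_j|$ is at least $\gamma$ times the number of old
positions in $W_j$, and hence at least $\gamma\|W_j\|/2$. The core omits at
most $\gamma\|W_j\|/8$ positions. It therefore contains at least
$3\gamma\|W_j\|/8=2(\gamma/8+\alpha)\|W_j\|$ members of $V_1$. Apply
Lemma~\ref{lem:trim} with $S=A+V_0$ and $V=V_1$.
\qed
\end{proof}

\subsection{Choosing Pivots and Portals}

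We build a tree whose nodes are intervals made of whole units. The root is
$\cT$, and a node without positions is a leaf. In a node $I$ with
$M=\|I\|>0$, we choose a \emph{pivot} position $u$ that has at most $2M/3$
positions of $I$ on either side. There are at least $M/3$ candidates. Let $B$
be the unit containing $u$. The children of $I$ are its parts $I^-$ and $I^+$
to the left and right of $B$, when these are nonempty. The depth of the tree is
$O(\log N)=O(\tau^{10})$.

At the node $I$, define the distances
\[
 D_0=\lceil\tau^{-20}M+1/\sigma\rceil,\qquad
 D_{i+1}=\lceil(1+\sigma)D_i\rceil\le(1+2\sigma)D_i .
\]
The \emph{left cell} $i$ consists of the positions $u-d$ with
$D_i<d\le D_{i+1}$. We consider it only if it lies entirely in $I^-$. Right
cells are defined symmetrically. Cell $i$ has at least $\sigma D_i$ positions,
and there are $O(\sigma^{-1}\log\tau)$ cells.

\begin{lemma}\label{lem:portal}
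One can choose the pivot, and a position in each cell called its
\emph{portal}, so that all but at most $q_0$ portals lie in $G(I)$.
\end{lemma}
\begin{proof}
Call cell $i$ \emph{bad} if it meets a unit with more than $\sigma D_i/10$
positions. A unit with $m$ positions can make the left cell $i$ bad only if
$D_i<10m/\sigma$ and $u$ is among the $D_{i+1}\le2D_i$ positions that follow
the unit. The $D_i$ do not depend on $u$, and the sum of $2D_i$ over these $i$
is at most $40m/\sigma^2$. Summing over units and over both sides, all
candidate pivots together have at most $80M/\sigma^2$ bad cells. Choose a pivot
with at most $240/\sigma^2$ bad cells.

At most $96Kk/\sigma$ cells have $D_i<48Kk/\sigma$. Take any other cell that is
not bad. After discarding the positions of at most two units at each of its
ends, what remains is the set of positions of an open interval $U$ between two
separators. We have $\|U\|\ge\sigma D_i/2$. This exceeds the number of
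positions of any unit meeting the cell, so $U$ contains a separator. By
Lemma~\ref{lem:light},
\[
 |L\cap U|\ge\frac{\sigma D_i}{24K}-k\ge\frac{\sigma D_i}{48K}
 \ge\max\bigl(1,\,2\tau^{-21}M\bigr).
\]
Since $|L\cap I|\le M$, the right side is at least the spacing $2^b$ in the
definition of $G(I)$. So the cell contains a slot of $G(I)$, which we take as
its portal. In the remaining cells, choose the portals arbitrarily.
\qed
\end{proof}

\begin{lemma}\label{lem:window}
Let $j$ be an outer job whose window lies in $I$ and meets $B$, and whose core
meets $I^-$. Then one of the following holds.
\begin{enumerate}
\item $W_j$ has fewer than $D_2$ positions in $I^-$. We then call $j$
 \emph{near}.
\item For some $i\ge1$, the left cells $i$ and $i-1$ lie in $W_j\cap I^-$, and
 the core of $j$ is to the right of both. We then \emph{assign} $j$ to the
 portal of cell $i$.
\end{enumerate}
The symmetric statement holds for $I^+$.
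\end{lemma}
\begin{proof}
Let $u-d$ be the first position in $W_j$. If $d<D_2$, the first case holds.
Otherwise choose $i\ge1$ with $D_{i+1}\le d<D_{i+2}$. By Lemma~\ref{lem:core},
$d\le\|W_j\|+\|B\|\le2\|W_j\|/\gamma$. Since $d<(1+2\sigma)^3D_{i-1}$,
\[
 d-D_{i-1}\le6\sigma d\le\frac{12\sigma}\gamma\|W_j\|
 \le\frac\gamma{16}\|W_j\|.
\]
The left side is an integer, so the core starts at position $u-D_{i-1}$ or
later. The two cells lie between the start of $W_j$ and a core position in
$I^-$.
\qed
\end{proof}

\subsection{Processing a Node}\label{sec:node}

We now define a list $\cR(I)$ for each node, from the root down, starting with
$\cR(\cT)=\emptyset$. Rounding will consume part of the surplus $\alpha$. Put
\[
 \beta_0=\frac{1+\alpha}{(1+1/\tau)^2},\qquad
 \beta_{h+1}=\frac{\beta_h}{(1+1/\Lambda_h)^2},\qquad
 \Lambda_h=\begin{cases}\tau^6&\text{if }\tau^5\text{ divides }h,\\
 \tau^{11}&\text{otherwise.}\end{cases}
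\]
Over $O(\tau^{10})$ levels the total loss is a factor $1+O(1/\tau)$. Hence
$\beta_h\ge1$ at every depth of the tree. We maintain the following invariant
at a node $I$ of depth $h$.

\begin{quote}
Each $f\in\cR(I)$ has a \emph{witness} $x_f$, which assigns amounts in
$[0,\rho_f]$ to the members of $A+V_0+V_1$ in $W_f$, with total at least
$\beta_h\rho_fp_f$. At each position, the witnesses and the amounts $\bar x_j$
of the jobs with $W_j\subseteq I$ sum to at most $g$.
\end{quote}

Consider a node $I$ with $M=\|I\|>0$ and pivot unit $B$, and define $\cD$ as
in~\eqref{eq:valid}. For a job $j\in\cD$, use $x_j=\bar x_j$ as its witness.
Let the \emph{surplus} $\beta(f)$ be $\beta_h$ for a reservation, $1+\alpha$
for an outer job, and $1$ for any other job in $\cD$. Jobs of the last kind lie
inside $B$.

We describe $\cR(I^-)$; the right side is symmetric. A reservation whose window
lies in $I^-$ is copied unchanged and takes its copy in full. Any other
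$f\in\cD$ whose witness has a positive total $x_f(I^-)$ in $I^-$ has a
\emph{left piece}. This piece has rate $\rho_f$ and length
\[
 \ell_f=\frac{x_f(I^-)}{\beta(f)\rho_f}\le M,
\]
and its witness is the restriction of $x_f$ to $I^-$. The request $f$ is
completed if it keeps its amounts in $B$ and each of its pieces receives its
rate times its length.

Set aside the pieces of near jobs. Divide the other left pieces into groups,
each with a window and a \emph{precision} $\Lambda$.
\begin{enumerate}
\item[(G1)] For each left portal, the pieces of the jobs assigned to it form a
 group. Its window runs from the slot of the portal to the end of $I^-$, and
 $\Lambda=\tau$.
\item[(G2)] If $\tau^5$ divides $h$, the pieces of all reservations with window
 $I$ form one group. Its window is $I^-$, and $\Lambda=\tau^6$.
\item[(G3)] Each remaining piece, of a reservation $f$, is a group by itself.
 Its window is $W_f\cap I^-$, and $\Lambda=\tau^{11}$.
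\end{enumerate}
The window of a group is a suffix of $I^-$. It is contained in the window of
each member and contains the support of each member's witness. For (G1) this
is Lemma~\ref{lem:window}.

Each group is replaced by reservations with the same window. Put
$\ell^*=\tau^{-20}M$, and call a piece \emph{long} if $\ell_f\ge\ell^*$ and
\emph{short} otherwise.

\paragraph{Long pieces.} The long pieces with the same value of
$\up_\Lambda(\ell_f)$ become one reservation $f'$. Its length is that value,
and its rate is $\up_{\tau^{11}}(\sum_f\rho_f)$. Each of these pieces takes the
share $w_{f,f'}=\rho_f$.

\paragraph{Short pieces.} Let $\Theta=\sum_f\rho_f\ell_f$, summed over the
short pieces of the group. If $\Theta<g\ell^*$, set these pieces aside.
Otherwise they become one reservation $f'$ of rate $\up_{\tau^{11}}(g)$ and
length $\up_\Lambda(\Theta/g)$. Each takes the share
$w_{f,f'}=\rho_f\ell_f\,g/\Theta$. This is at most $\rho_f$, because
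$\ell_f<\ell^*\le\Theta/g$, and these shares sum to $g$.

\medskip
In both cases $w_{f,f'}p_{f'}\ge\rho_f\ell_f$, so the piece is served. The
witness of $f'$ is the sum of the witnesses of its pieces. It respects the rate
of $f'$; for short pieces this holds because no position carries more than $g$.
Rounding raises $\rho_{f'}p_{f'}$ above $\sum_f\rho_f\ell_f$ by a factor of at
most $(1+1/\Lambda)^2$. In each of (G1)--(G3) we have
$\beta(f)(1+1/\Lambda)^{-2}\ge\beta_{h+1}$. The invariant therefore holds at
$I^-$.

All new lengths lie in $[\ell^*,2M]$. So a group of precision $\Lambda$ yields
$O(\Lambda\log\tau)$ reservations, and a group of type (G3) yields at most one.
The groups of type (G1) together yield at most $\tau^2$ reservations for each
child.

\subsection{Bounding the Lists and the Cost}

\begin{lemma}\label{lem:lists}
For every node $I$, the pair $(I,\cR(I))$ is a state.
\end{lemma}
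\begin{proof}
The windows are prefixes or suffixes by construction. Lengths lie in
$[\tau^{-20},2N]$ and rates are at least $1$. The invariant gives
$\rho_fp_f\le gN$. Since $N=O(n/\delta)$, all rates and lengths are in the
required range, and they lie on the $\tau^{11}$-grid.

Call $f\in\cR(I)$ \emph{partial} if $W_f\ne I$. Reservations made in (G2) are
not partial, and neither are their descendants. So a partial reservation
descends, through copying and (G3) alone, from a reservation made in (G1) at
an ancestor $I'$. Distinct partial reservations in $\cR(I)$ have distinct
origins. The window and witness of $f$ are the restrictions to $I$ of those of
its origin.

Suppose that the origin belongs to the left cell $i$ of $I'$; the right side is
symmetric. As $f$ is partial, its window starts at the slot of that cell's
portal, so the portal lies in $I$. The witness of $f$ is nonzero, and by
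Lemma~\ref{lem:window} it is supported to the right of cell $i-1$. Thus $I$
contains all of cell $i-1$, and also a position at distance at most $D_{i-1}$
from the pivot of $I'$. (Here the $D_i$ are those of $I'$.) It follows that
$\|I\|\ge\sigma D_{i-1}$, and that the pivot of $I'$ is within distance
$\|I\|/\sigma$ of $I$.

Pivots of two ancestors of $I$ that lie on the same side of $I$ are at least
$\|I\|/3$ apart. Indeed, the pivot of the higher ancestor is outside the lower
ancestor $I''$, while the pivot of $I''$ is at distance at least $\|I''\|/3$
from every position outside $I''$. So at most $2(3/\sigma+1)\le8/\sigma$
ancestors contribute partial reservations to $\cR(I)$. There are therefore at
most $8\tau^2/\sigma$ partial reservations. By Lemma~\ref{lem:portal}
and~\eqref{eq:grid}, at most $8q_0/\sigma=q$ of their endpoints, other than the
ends of $I$, lie outside $G(I)$.

Finally, a child of a node whose depth is divisible by $\tau^5$ has at most
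$O(\tau^6\log\tau)+8\tau^2/\sigma+\tau^2\le\tau^7$ reservations. At any other
level the list grows by at most $\tau^2$. So its size never exceeds
$2\tau^7\le\tau^8$.
\qed
\end{proof}

\begin{lemma}\label{lem:complete}
$\val(\cT,\emptyset)\le(1+O(\delta))\OPT$.
\end{lemma}
\begin{proof}
We give a valid transition at every node. A node without positions has no
reservations and contains no job's window, so we take $B=I$ and open nothing.
At any other node, take the pivot unit $B$, the pattern $A_B=A\cap B$, and the
states $(I^\pm,\cR(I^\pm))$. Put the members of $V_0+V_1$ that lie in $B$ into
$V_B$. The witnesses in $B$ and the shares from Section~\ref{sec:node} serve
everything except the pieces that were set aside. Each request has at most one
piece on each side, so the share constraints in~\eqref{eq:valid} hold.

Suppose that $I^-\neq\emptyset$. Let $z^-$ be $B$ itself if $B$ is a separator,
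and otherwise the separator just before $B$. Then $z^-\in I\setminus F$, and
every request with a left piece has $z^-$ in its window. The near jobs use at
most $D_2$ positions of $I^-$ in total, namely the last ones. Move their work,
position by position, to $D_2$ new copies of $z^-$.

By Lemma~\ref{lem:lists}, there are at most $\tau^9$ groups. So the short
pieces that were set aside need at most $\tau^9g\ell^*$ units in total, and
each needs at most $\rho_f\ell^*$. Spread each of them evenly over
$\lceil\tau^9\ell^*\rceil$ further copies of $z^-$. Treat the right side in the
same way. The multiset $V_B$ then occupies at most two slots, and
\eqref{eq:valid} is satisfied.

A node with $M$ positions has used $O(\tau^{-11}M+1/\sigma)$ new virtual slots.
Nodes of equal depth are disjoint, and each unit is a pivot unit at most once.
The total number of new virtual slots is therefore
\[
 O\bigl(\tau^{10}\cdot\tau^{-11}N\bigr)+O\bigl(\OPT/(k\sigma)\bigr)
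 =O(\gamma)\OPT .
\]
In particular, $|V_B|\le n^2$ at every node. By~\eqref{eq:base} and
$C\gamma=\delta$, the total cost is $(1+O(\delta))\OPT$.
\qed
\end{proof}

\begin{theorem}\label{thm:ptas}
For every fixed $\varepsilon>0$, there is a deterministic polynomial-time
algorithm for the active time problem that finds a feasible set of at most
$(1+\varepsilon)\OPT$ slots.
\end{theorem}
\begin{proof}
Preprocess the instance as in Section~\ref{sec:pre}, compute $L$, and run the
dynamic program. By Lemmas~\ref{lem:sound} and~\ref{lem:complete}, it finds a
feasible $A+V$ of cost $(1+O(\delta))\OPT$ in time $n^{O(q)}$, where
$q=2^{\mathrm{poly}(1/\delta)}$. Theorem~\ref{thm:repair} turns this into a
feasible set of size $(1+O(\delta))\OPT$. The hidden constant is absolute, so
it suffices to take $\delta$ to be a small constant multiple of $\varepsilon$.
\qed
\end{proof}

\section{Lower bound}

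We now show that the scheme cannot be made efficient. The notation of this
section is independent of the previous one.

\begin{theorem}\label{thm:hard}
Deciding whether there is a feasible set of a given size is W[1]-hard, with
that size as the parameter. Hence, unless \textup{FPT${}={}$W[1]}, no
$(1+\varepsilon)$-approximation scheme runs in time
$f(\varepsilon)\cdot|\mathrm{input}|^{O(1)}$ for a computable function $f$.
\end{theorem}
\begin{proof}
In \textsc{Multicolored Clique}, we are given a graph whose vertices
$1,\dots,\nu$ are colored with $k$ colors, and we seek a clique with one vertex
of each color. This problem is W[1]-hard with parameter $k$~\cite{FHRV}.

\emph{Selectors.} We use $m=k+\binom k2$ selectors. One for each color chooses
a vertex of that color, and one for each pair of colors chooses an edge between
them. We may assume that each selector has an option, and, by repeating
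options, that each has exactly $N$. Option $v$ of selector $s$ is given a vector
$c^s(v)\in\mathbb{Z}^D$, where $D=2k(k-1)$. There are two coordinates for each
ordered pair $(a,b)$ of distinct colors. In the first, selector $a$ contributes
its vertex, selector $\{a,b\}$ contributes minus its endpoint of color $a$, and
the other selectors contribute $0$. The second has the opposite signs. A
multicolored clique exists exactly when there are choices $v_s$ with
\begin{equation}\label{eq:cover}
 \sum_s c^s_i(v_s)\ge0\qquad(i=1,\dots,D).
\end{equation}
Put $c^s_0=0$, $R=4\nu$ and $U=(N+1)R$, and define
\[
 a^s_i(v)=(N+1-v)R+c^s_i(v)-c^s_{i-1}(v),\qquad b(v)=vR .
\]
Both take values in $[0,U]$. The first is non-increasing in $v$, and the second
is increasing.

\emph{The instance.} Let $g=3DU+1$. Each selector $s$ has its own consecutive
slots
\[
 t_1,\dots,t_D,\ e_1,\dots,e_N,\ t'_D,\dots,t'_1 ,
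\]
where $t_i$ and $t'_i$ have \emph{level} $i$. It has one unit job with window
$\{e_1,\dots,e_N\}$, and the following jobs for each $i$.
\begin{itemize}
\item For each of $t_i$ and $t_i'$, there are $g-(2i-1)U\ge1$ unit jobs whose
 window is that slot alone.
\item There are $U$ \emph{left jobs} of type $i$ and length $D-i+1$. Their
 windows start at $t_i$ and end in $\{t_D,e_1,\dots,e_N\}$, so that exactly
 $a^s_i(v)$ of them contain $e_v$.
\item There are $U$ \emph{right jobs} of type $i$ and length $D-i+1$. Their
 windows start in $\{e_1,\dots,e_N,t'_D\}$ and end at $t'_i$, so that exactly
 $b(v)$ of them contain $e_v$.
\end{itemize}
Finally, for each $i$ there are $U$ \emph{long jobs} of length $2m(D-i+1)$,
whose windows contain the slots of all selectors. The instance has polynomial
size, and the budget is $m(2D+1)$. A feasible set within the budget must
consist of all slots that have a level and exactly one slot $e_{v_s}$ for each
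selector. We show that such a set is feasible exactly when \eqref{eq:cover}
holds.

\emph{The other jobs.} Schedule a left job of type $i$ in $t_i,\dots,t_D$,
except that it uses $e_{v_s}$ in place of $t_i$ when its window allows this.
Schedule the right jobs symmetrically, and the unit jobs in their only possible
slots. For every $i$ at once, this minimizes the load of these jobs on the
levels up to $i$. The spare capacities $w_t$ are
\[
 w_{t_i}=(i-1)U+a^s_i(v_s),\qquad w_{t'_i}=(i-1)U+b(v_s),\qquad
 w_{e_{v_s}}\ge DU .
\]
In particular, $(i-1)U\le w_t\le iU$ at level $i$.

\emph{The long jobs.} Let $\Psi(x)=\sum_t\min(w_t,x)$, summed over the open
slots, and let $P(x)$ be the total length of the $x$ longest long jobs. By
max-flow min-cut, the long jobs fit into the spare capacities if and only if
$\Psi(x)\ge P(x)$ for $x=0,\dots,DU$. Since
$a^s_i(v)+b(v)=U+c^s_i(v)-c^s_{i-1}(v)$, summing over the levels gives
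\begin{align*}
 \Psi(iU)&=mUi^2+\sum_sc^s_i(v_s)+iU\bigl(2m(D-i)+m\bigr)\\
 &=mUi(2D-i+1)+\sum_sc^s_i(v_s)\ =\ P(iU)+\sum_sc^s_i(v_s).
\end{align*}
The function $\Psi$ is concave, and $P$ is linear between consecutive multiples
of $U$. So \eqref{eq:cover} implies feasibility. Conversely, in any schedule on
these slots, the $iU$ longest long jobs receive at most $\sum w_t$ in total
from the levels up to $i$, and at most $iU$ from each other slot. Hence
$P(iU)\le\Psi(iU)$, which is \eqref{eq:cover}.

The budget depends only on $k$, which proves W[1]-hardness. On a feasible
instance, a $(1+\varepsilon)$-approximation with $\varepsilon<1/(m(2D+1))$
decides whether the budget suffices. This proves the second assertion.
\qed
\end{proof}

\end{document}
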